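\documentclass[12pt, twoside]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[english]{babel}
\newcounter{parag}
\newcommand{\sect}[1]
{\refstepcounter{parag}
\begin{center} { \bf\S\,\theparag. #1} \end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[parag]
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{prf}{Proof}

\newcommand{\F}{\mathbb F}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center} {\large\bf Simple locally finite groups with a centralizer\\ of finite $c$-dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We prove that a simple locally finite group is linear if the centralizer of one of its elements is linear, has finite $c$-dimension, or satisfies a nontrivial law. It is finitary linear if one such centralizer is. This solves both parts of Problem 11.12 of the Kourovka Notebook.

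\begin{center}\textbf{Introduction}\end{center}

The $c$-dimension of a group is the supremum of the lengths of its chains of centralizers. Every linear group has finite $c$-dimension, and so satisfies the minimal condition for centralizers. A group is called finitary if it acts faithfully on a vector space in such a way that $g-1$ has finite rank for each element $g$. The infinite simple locally finite groups that are linear are exactly the simple groups of Lie type over infinite locally finite fields (see \cite{Hartley}). The finitary ones were classified by J.\,I.\,Hall \cite{Hall}.

Locally finite groups of finite $c$-dimension are now well understood. The locally soluble case was treated by R.\,Bryant and B.\,Hartley \cite{BH} and by E.\,I.\,Khukhro \cite{Khukhro}. In 2013 A.\,A.\,Buturlakin and A.\,V.\,Vasil$'$ev \cite{BV} bounded the number of nonabelian composition factors, and structure theorems followed in \cite{BK,But}. All these results impose the chain condition on the whole group.

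Much less is known when only one centralizer is restricted. In 1990 A.\,V.\,Borovik asked whether a simple locally finite group must be linear if the centralizer of some element is linear, and he asked the same with ``finitary'' in place of ``linear'' \cite[Problem 11.12]{Kourovka}. In 1991 Hartley and M.\,Kuzucuo\u{g}lu \cite{HK} proved that every element of an infinite simple locally finite group has infinite centralizer. Nonlinearity of centralizers has been established under additional hypotheses, notably for unions of chains of finite simple groups (see \cite{Kuz}). In 2007 U.\,Meierfrankenfeld \cite{Meier07} showed that general groups behave differently: a centralizer in a nonlinear simple locally finite group can be a $p$-group. The recent preprint \cite{Pre} answers a question of Hartley by finding, in every nonlinear simple locally finite group, \emph{some} nontrivial element whose centralizer is not virtually soluble. Our result applies to \emph{every} element, and answers both questions of Borovik.

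\begin{theorem}\label{main} Let $G$ be a simple locally finite group and $\varphi\in G$.

$(1)$ If $C_G(\varphi)$ satisfies the minimal condition for centralizers (in particular, if it is linear or has finite $c$-dimension), or satisfies a nontrivial law, then $G$ is linear.

$(2)$ If $C_G(\varphi)$ is finitary, then $G$ is finitary.
\end{theorem}

We deduce it from a statement on centralizers in non-finitary groups.

\begin{theorem}\label{dich} Let $G$ be a simple locally finite group that is not finitary, let $\varphi\in G$ and $C=C_G(\varphi)$. Then at least one of the following holds.

{\rm (A)} There is $c\in C$ such that every finite group is a section of a subgroup generated by at most six conjugates of $c$ in $C$.

{\rm (B)} There are a locally soluble subgroup $X$ of $C$ and $c\in X$ such that the subgroups generated by three conjugates of $c$ in $X$ satisfy no common nontrivial law.
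\end{theorem}

The examples of \cite{Meier07} show that (A) can fail. The proof depends on the classification of finite simple groups, through \cite{Hall,Meier} and the Schreier conjecture. The division of groups of alternating type according to regular orbits, and the block-diagonal structure in the non-regular case, go back to S.\,Delcroix and Meierfrankenfeld \cite{DM}; we prove the form we need. Detecting diagonal limits by ideals of the group algebra is an idea of A.\,E.\,Zalesskii \cite{Zal}. The passage to a ring with involution in \S\,3 is modelled on a theorem of Yu.\,Bahturin, A.\,Baranov and Zalesskii on Lie algebras \cite{BBZ}.

\sect{Preliminaries}

A statement about finite subgroups $H$ of a locally finite group holds \emph{for large $H$} if it holds whenever $H$ contains a suitable fixed finite subgroup. The \emph{degree} of an element in a projective representation is the least rank of $\hat x-1$, where $\hat x$ runs over the operators representing it.

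\begin{lemma}[\cite{Meier}, Theorem A]\label{types} A non-finitary simple locally finite group has one of the following properties.

$(a)$ Every finite subgroup $E$ lies in a finite subgroup having an epimorphism onto an alternating group that is injective on $E$.

$(b)$ For some prime $p$, every finite subgroup lies in a finite subgroup $H$ such that $H/O_p(H)$ is a central product of perfect central extensions of simple classical groups in characteristic $p$.
\end{lemma}

\begin{lemma}[\cite{Bryant,BH}]\label{Mc} In a locally finite group with the minimal condition for centralizers, the maximal $p$-subgroups are conjugate for each prime $p$, and all locally soluble subgroups are soluble.
\end{lemma}

The ultraproduct argument in the next lemma is due to Hall.

\begin{lemma}\label{large} Let $F$ be a finite subgroup of a non-finitary simple locally finite group $G$, and let $d$ be an integer.

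$(1)$ $F$ lies in a finite perfect subgroup.

$(2)$ For large $H$, each normal subgroup of $H$ contains $F$ or meets it trivially.

$(3)$ For large $H$, in each finite-dimensional projective representation of $H$ that is nontrivial on $F$, all nontrivial elements of $F$ have degree greater than $d$. In particular, they move more than $d$ points in each permutation representation of $H$ that is nontrivial on $F$.
\end{lemma}

\begin{prf} The group $G$ is not locally soluble \cite[Corollary 3.5]{Meier}. So it is generated by the conjugates of a finite perfect subgroup, which gives (1). For (2), take $H$ with $F\le\langle x^H\rangle$ for all $1\ne x\in F$.

If (3) fails, then some $x\in F$ is nonscalar of degree at most $d$ in representations of a cofinal family of finite subgroups. A suitable ultraproduct is a faithful projective representation of $G$. The elements of finite degree form a nontrivial normal subgroup, hence all of $G$. If the dimension is finite, then $G$ is linear. Otherwise each element is represented by a unique operator $\hat g$ with $\rk(\hat g-1)<\infty$, and $G$ is finitary.
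\end{prf}

\begin{lemma}\label{few} $(1)$ If $X\le GL(V)$ is generated by $d$ elements $x$ with $\rk(x-1)\le t$, then the derived lengths of soluble subgroups of $X$ are bounded in terms of $dt$. If $X$ is finite, so are the degrees of its alternating sections.

$(2)$ If a permutation $f$ of a finite set $\Omega$ moves at least $3m$ points, then $f$ and two of its $Alt(\Omega)$-conjugates generate a group with a section $Alt_m$.
\end{lemma}

\begin{prf} (1) We have $\dim[V,X]\le dt$, and the kernel of $X$ on $[V,X]$ is abelian. Apply Zassenhaus's bound for the derived length of soluble linear groups. For the last claim, consider a Sylow $2$-subgroup.

(2) Choose $Y\subseteq\Omega$ of size $m$ with $Y\cap Y^f=\varnothing$, and generators $a,b$ of $Alt(Y)$. The elements $(f^a)^{-1}f=a^{-1}a^f$ and $(f^b)^{-1}f$ generate a group that preserves $Y$ and induces $Alt(Y)$.
\end{prf}

\begin{lemma}\label{minimal} Let a finite group $X$ act on a finite $p$-group $P$. Suppose that a perfect normal subgroup $Y$ of $X$ acts nontrivially on $P$ and trivially on all its proper $X$-invariant subgroups. Then $P=[P,Y]$ and $\Phi(P)\le Z(P)$.
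\end{lemma}

\begin{prf} If $[P,Y]<P$, then $[P,Y,Y]=1$, so $[P,Y]=1$ by the three subgroups lemma. Since $[\Phi(P),Y]=1$, the same lemma gives $[\Phi(P),[P,Y]]=1$.
\end{prf}

Let a finite $p'$-group $T$ act on a finite $p$-group $P$, and let $\mathcal C$ be a set of isomorphism types of irreducible $\F_pT$-modules. A $T$-invariant subgroup is a \emph{$\mathcal C$-part} of $P$ if its $T$-composition factors, with multiplicities, are exactly those of $P$ that lie in $\mathcal C$.

\begin{lemma}\label{part} If $X$ is a $\mathcal C$-part of $P$ and $Q\le P$ is $T$-invariant, then $Q\cap X$ is a $\mathcal C$-part of $Q$.
\end{lemma}

\begin{prf} Let $Z$ be a minimal $T$-invariant subgroup of $Z(P)$. Then $Z\le X$ if $Z\in\mathcal C$, and $Z\cap X=1$ otherwise. So $XZ/Z$ is a $\mathcal C$-part of $P/Z$. By induction, $Q\cap XZ$ has all the $\mathcal C$-factors of $Q$. The group $(Q\cap XZ)/(Q\cap X)$ is trivial if $Z\in\mathcal C$, and embeds in $Z$ otherwise.
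\end{prf}

A finite group $F$ is \emph{independent} on a linear or projective representation if the operators representing its elements are linearly independent. It suffices to check this on an invariant section or on a tensor factor. It holds if $F$ permutes the summands of a direct decomposition with a regular orbit. Also, $F$ is independent on a module induced from one on which a subgroup is independent.

\begin{lemma}\label{indep} $(1)$ If $V$ is a tensor product of projective representations of $F$, and each $1\ne f\in F$ is nonscalar on at least $|F|$ factors, then $F$ is independent on $V$.

$(2)$ If $F$ is independent on a finite-dimensional $kF$-module $V$ and $D\le F$, then $V$ has a free $kD$-submodule of rank $\lfloor\sqrt{|F|}/|D|\rfloor$.
\end{lemma}

\begin{prf} (1) Assign to the elements $f\ne1$ distinct factors $V_f$ on which they are nonscalar. Choose a linear form on $\End(V_f)$ vanishing at $f$ but not at $1$. For the other factors choose any forms not vanishing at $1$. Their product vanishes at all elements of $F$ except $1$, and independence follows by translation.

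(2) A faithful module over the self-injective algebra $kF$ has each indecomposable projective module as a summand. So $kF$ is a summand of $V^m$ for some $m\le\sqrt{|F|}$. Restrict to $D$ and apply the Krull--Schmidt theorem.
\end{prf}

We often use the Chevalley--Warning theorem in the following form: $d$ quadratic forms in more than $2d$ variables over a finite field have a common nontrivial zero. As usual, $F^*(X)$ is the generalized Fitting subgroup of a finite group $X$; it contains its own centralizer. Standard facts on groups of Lie type can be found in \cite{GLS}.

\sect{Finite groups}

In this section $X$ is a finite group and $\pi\colon X\to Alt(\Omega)$ is an epimorphism, with $|\Omega|\ge8$. For $Y\subseteq\Omega$ with $|Y|\ge5$, let $L(Y)$ be the smallest normal subgroup of $\pi^{-1}(Alt(Y))$ that maps onto $Alt(Y)$. It exists because the commutator of two such subgroups is another one. It is perfect, and none of its proper normal subgroups maps onto $Alt(Y)$. Clearly $L(Y)^x=L(Y^x)$. If $Y\subseteq Y'$, then $L(Y)\le L(Y')$, as one sees by intersecting $L(Y')$ with $\pi^{-1}(Alt(Y))$.

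Put $L=L(\Omega)$. A normal subgroup of $X$ not containing $L$ lies in $\ker\pi$. The definition of $L$ is compatible with factoring out such a subgroup, and with replacing $X$ by a subgroup containing $L$.

\begin{lemma}\label{comp} If $L$ normalizes but does not centralize a component $S$ of $X$, then $L=S$.
\end{lemma}

\begin{prf} We have $S\le L$, and $L=SC_L(S)$ by the Schreier conjecture. One of the two factors maps onto $Alt(\Omega)$, and so equals $L$.
\end{prf}

\begin{lemma}\label{degree} Let $t$ be given. If $f\in X$ moves sufficiently many points of $\Omega$ in terms of $t$, then $\rk(f-1)>t$ on every $X$-module on which $L$ acts nontrivially. Hence $f$ moves more than $t$ points of every $X$-set on which $L$ acts nontrivially.
\end{lemma}

\begin{prf} The kernel of the module lies in $\ker\pi$. Compare the two parts of Lemma~\ref{few}.
\end{prf}

For each $n$ we fix an integer $M(n)$ large enough for the next two proofs. A subgroup $F\le X$ of order at most $n$ is \emph{wide} if each of its nontrivial elements moves at least $M(n)$ points of $\Omega$. In these proofs, ``many'' and ``large'' mean exceeding any required function of $n$.

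\begin{lemma}\label{perm} Let $F$ be wide, let $U\le X$ not contain $L$, and let $x\in\Omega$.

$(1)$ If $\pi(U)$ is transitive, then $F\cap U^g=1$ for some $g\in X$.

$(2)$ If $\pi(U)$ is intransitive, then $F\cap U^g\le F_x$ for some $g\in X$. The inclusion can be made strict unless $F_x=1$ or $\pi(U)$ is the full stabilizer of a point.
\end{lemma}

\begin{prf} Suppose first that $\pi(U)\ne Alt(\Omega)$. Since $\pi$ is injective on $F$, we may assume that $X=Alt(\Omega)$.

Let $U$ preserve a set of size $k$, where $2\le k\le|\Omega|/2$. Choose $y\notin x^F$, moved by $F_x$ if $F_x\ne1$. Some conjugate of $U$ preserves a $k$-set meeting $x^F\cup y^F$ exactly in $\{x,y\}$. Its intersection with $F$ lies in $F_x\cap F_y$. Any other intransitive $U$ fixes a point, which we may take to be $x$. If $U<X_x$ and $F_x\ne1$, then some $X_x$-conjugate of $U$ does not contain $F_x$, because $X_x$ is simple. This proves (2).

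Let $U$ be transitive and imprimitive. For each $1\ne f\in F$ choose points $u_f,v_f$ moved by $f$, all the chosen points lying in distinct $F$-orbits. There are many blocks, or the blocks are large. In either case some translate of the block system has $u_f,v_f$ in one block and $u_f^f,v_f^f$ in different blocks, for every $f$. Its stabilizer in $F$ is trivial.

Let $U$ be primitive, and suppose that all its conjugates meet $F$ nontrivially. For $1\ne f\in F$ and $1\le j\le n$ choose a $3$-cycle $\tau_{f,j}$ on points moved by $f$, again with all the points in distinct $F$-orbits. Put $g_j=\prod_f\tau_{f,j}$. There are $f\ne1$ and $i\ne j$ with $f^{g_i},f^{g_j}\in U$. So $U$ contains a conjugate of $[f,g_jg_i^{-1}]$. This element moves at most $12n$ points. It is nontrivial, since the support of $g_jg_i^{-1}$ is not $f$-invariant. But by Jordan's theorem the minimal degree of a primitive group not containing $Alt(\Omega)$ tends to infinity with $|\Omega|$.

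Now let $\pi(U)=Alt(\Omega)$. Replace $X$ by $LU$ and $F$ by $F\cap LU$, enlarge $U$ to a maximal subgroup, and factor out its core. Then $X$ is a primitive group on the cosets of $U$. It suffices to show that each $1\ne f\in F$ fixes less than $1/n$ of the points. Let $N\le L$ be a minimal normal subgroup of $X$.

If $N$ is abelian, then it is regular and self-centralizing. The proportion of fixed points is at most $|C_N(f)|/|N|$, which is small by Lemma~\ref{degree}. So let $N$ be the product of nonabelian simple groups $S_i$. If $L$ normalizes them all, then $N=L\simeq Alt(\Omega)$ by Lemma~\ref{comp}. The subgroup $\ker\pi$ is nontrivial, hence transitive, and it centralizes $N$. So $N$ is regular, and again $|C_N(f)|/|N|$ is small.

Otherwise Lemma~\ref{degree} gives a large set $J$ of indices with $J\cap J^f=\varnothing$. Put $S_J=\prod_{i\in J}S_i$, and let $f$ fix a point $\omega$. For $s=(s_i)\in S_J$, the point $\omega^s$ is fixed by $f$ if and only if $s^fs^{-1}\in N_\omega$. We show that this has small probability for uniformly random $s$. This bounds the proportion of fixed points in each $S_J$-orbit.

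For $i\in J$, the $i$th coordinate of $s^fs^{-1}$ is $s_i^{-1}$. As $X_\omega$ is transitive on the $S_i$, the projections of $N_\omega$ to the $S_i$ are all proper or all surjective. In the first case the probability is at most $2^{-|J|}$. In the second, $N_\omega$ is a product of diagonal subgroups and contains no $S_i$. So on $N_\omega$ each coordinate is the image of some other coordinate under a fixed isomorphism. For $i\in J$ this gives a condition involving $s_i$ and at most one other variable. It either determines $s_i$, or says that a fixed automorphism inverts $s_i$. Thus it holds for at most $3/4$ of the values of $s_i$. A directed graph with out-degrees at most $1$ is $3$-colourable. Hence there is $J'\subseteq J$ with $|J'|\ge|J|/3$ such that the condition for $i\in J'$ involves no other variable from $J'$. The probability is therefore at most $(3/4)^{|J|/3}$.
\end{prf}

\begin{lemma}\label{regular} Let $F\le X$ have order at most $n$ and at least $M(n)$ regular orbits on $\Omega$. Then $F$ has a regular orbit on every $X$-set on which $L$ acts nontrivially. It is independent on every $X$-module, over any field, on which $L$ acts nontrivially.
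\end{lemma}

\begin{prf} The first claim follows from Lemma~\ref{perm}. For the second, since $L$ is perfect, we may assume that the module $V$ is irreducible and faithful, and that the field $k$ is algebraically closed. We use induction on $\dim V$.

Let $V=\bigoplus V_i$ be a system of imprimitivity. If $L$ permutes the summands nontrivially, the first claim applies. Otherwise $L$ lies in the stabilizer $X_1$ of $V_1$ and acts nontrivially on $V_1$. By induction $F\cap X_1$ is independent on $V_1$. So $F$ is independent on the $F$-submodule induced from $V_1$.

Let $V$ be primitive. Then it is homogeneous for every normal subgroup, and abelian normal subgroups are scalar. Since $L$ does not centralize $F^*(X)$, Lemma~\ref{comp} leaves three cases.

Suppose that $L$ acts nontrivially on a normal $\ell$-subgroup $P$ for some prime $\ell$, and choose $P$ minimal. By Lemma~\ref{minimal}, commutation makes $U=P/Z(P)$ a nondegenerate symplectic space over $\F_\ell$, on which $L$ acts nontrivially. By Lemma~\ref{degree}, $\dim[U,f]$ is large for all $1\ne f\in F$. Let $U_0$ be an $F$-invariant totally isotropic subspace of dimension at most $n^3$. The subspace $\{v\in U_0^\perp\mid [v,f]\in U_0\}$ has codimension at least $\dim[U,f]-2n^3$ in $U_0^\perp$. By Chevalley--Warning, a complement contains a vector $v\ne0$ orthogonal to all its $F$-conjugates. Adjoining these conjugates to $U_0$ increases $[U_0,f]$. Starting from $0$, after at most $n^2$ steps we have $\dim[U_0,f]\ge n$ for all $f\ne1$.

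The preimage $A$ of $U_0$ in $P$ is abelian. The characters of $A$ that extend the scalar character of $Z(P)$ are permuted transitively by $P$, so they all occur in $V$. Each $f\ne1$ fixes at most the fraction $|[U_0,f]|^{-1}<1/n$ of them. Thus $F$ has a regular orbit on the weight spaces of $A$.

Suppose that $L$ permutes the components of $X$ nontrivially. For each $F$-orbit $O$ of components, their product spans a full matrix algebra $\End(V_O)$. These algebras commute and are $F$-invariant. So, as a projective representation of $F$, the space $V$ is the tensor product of the $V_O$ and one further factor. An element moving a component in $O$ is nonscalar on $V_O$. Lemmas~\ref{degree} and~\ref{indep}(1) now apply.

Finally, suppose that $L$ is a component, so that $L/Z(L)\simeq Alt(\Omega)$ and $|Z(L)|\le2$. Take $\ell\in\{3,5\}$ different from the characteristic of $k$. Choose $2|F|$ disjoint $\ell$-cycles forming two regular $F$-orbits, with at least two points left over. Their lifts $a_j$ of order $\ell$ in $L$ generate an elementary abelian group $A$. Its normalizer induces all permutations and inversions of the $a_j$. So some weight of $A$ on $V$ is not constant on the $a_j$, and one of its values is taken at most $|F|$ times. After a permutation, this value is taken exactly once on the first $F$-orbit. The resulting weight has trivial stabilizer in $F$.
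\end{prf}

\sect{Locally finite rings}

Fix a prime $p$ and a prime divisor $r\ne3$ of $p^2+p+1$. Then $r$ is odd and $p$ has order $3$ modulo $r$. Fix $\theta\in SL_3(p)$ of order $r$. Its eigenvalues are $\zeta,\zeta^p,\zeta^{p^2}$, and none of them is inverse to another. Let $\theta_i\in SL_{3m}(p)$ be the block diagonal matrix with $i$th block $\theta$ and the other blocks trivial.

In this section $G$ is a locally finite perfect central extension of a non-finitary simple group. A \emph{frame} of length $m$ in $G$ is an elementary abelian subgroup $T$ of order $r^m$, with a basis $t_1,\dots,t_m$, such that $T\cap Z(G)=1$ and $N_G(T)$ induces all permutations of the basis. Our aim is the following statement.

\begin{prop}\label{ring} Suppose that $G$ has a frame $T$ of length $4$ such that

$(1)$ $G$ is generated by finite $T$-invariant $p$-subgroups;

$(2)$ there are a finite subgroup $\Sigma\ge T$, a normal $p$-subgroup $O$ of $\Sigma$, and an epimorphism $SL_{12}(p)\to\Sigma/O$ sending each $\theta_i$ to $t_iO$;

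$(3)$ the elements $(t_i-1)(t_j-1)$, $i\ne j$, annihilate an $\F_pG$-module on which $G$ acts nontrivially.

\noindent Then {\rm (A)} holds for every element of $G/Z(G)$.
\end{prop}

Let $*$ be the involution of $\F_pG$ given by $g^*=g^{-1}$. The elements in (3) generate a $*$-invariant ideal not containing $t_1-1$. Enlarge it to an ideal maximal with these two properties, and let $R$ be the quotient ring. Every nonzero $*$-invariant ideal of $R$ contains $t_1-1$, and hence the image $\Delta$ of the augmentation ideal. The kernel of $G\to R^\times$ is central, so we may replace $G$ by its image. For a finite subgroup $H$, let $R_H$ be its span in $R$.

\begin{lemma}\label{basic} $(1)$ Each nonzero one-sided ideal of $R$ contains a nonzero idempotent. In particular, $R$ is semiprime.

$(2)$ The ideal $\Delta$ has zero annihilators, and is a sum of at most two minimal ideals.

$(3)$ Let $\eta\ne0$ be an idempotent and $N$ an integer. For large $H$ there is a simple $R_H$-module $V$ with $\dim\eta V\ge N$ over the endomorphism field of $V$. In particular, $\eta R\eta$ contains a system of $N\times N$ matrix units.
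\end{lemma}

\begin{prf} (1) Every element of $R$ has an idempotent power. If $x\ne0$ and $xR$ contains no nonzero idempotent, then $x$ and $x^*$ lie in the radical of $R_H$ for large $H$. Then $t_1-1\in RxR+Rx^*R$ is nilpotent, which is false. For left ideals apply $*$.

(2) The left and right annihilators of $\Delta$ coincide by semiprimeness. They form a $*$-invariant ideal not containing $\Delta$, so they vanish. Every ideal $J$ with $0\ne J\subsetneq\Delta$ satisfies $\Delta=J\oplus J^*$. Hence all such ideals are minimal.

(3) Write $t_1-1$ as a sum of $b$ terms of the form $x\eta y$ or $x\eta^*y$. Fix a finite perfect subgroup containing $t_1$. For large $H$, take a simple $R_H$-module $V$ on which $t_1$ acts nontrivially. The perfect subgroup is then nonscalar on $V$, so $\rk(t_1-1)>bN$ by Lemma~\ref{large}(3). Thus $\eta$ has rank at least $N$ on $V$ or on its dual. Matrix units lift from $\End(\eta V)$ to the finite ring $\eta R_H\eta$.
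\end{prf}

To \emph{shrink} an idempotent $\eta$ is to replace it by a nonzero idempotent of $\eta R\eta$. If $0\ne z\in\eta R$, then $\eta$ can be shrunk into $zR$: take $e\eta$, where $e$ is a nonzero idempotent of $zR$. The same holds for left ideals.

\begin{lemma}\label{shrink} Let $\eta,\eta'$ be nonzero idempotents and $s\in R$.

$(1)$ One can shrink $\eta$ and $\eta'$ so that $\eta s\eta'=0$.

$(2)$ One can shrink $\eta$ so that $\eta^*s\eta=0$.
\end{lemma}

\begin{prf} (1) If $\eta s\eta'\ne0$, there is a nonzero idempotent $y\eta s\eta'$ in $\eta'R\eta'$. By Lemma~\ref{basic}(3) it is the sum of nonzero orthogonal idempotents $e,e'$. Then $z=ey\eta\ne0$ and $zse'=0$. Shrink $\eta$ into $Rz$, and $\eta'$ to $e'$.

(2) Let $e$ be a diagonal member of a system of $3\times3$ matrix units in $\eta R\eta$. We may assume that $e^*se\ne0$. Then $eRe^*\ne0$ by semiprimeness. For large $H$, the $\F_p$-space $eR_He^*$ has dimension $d>0$, and $\eta R_He^*$ has dimension at least $3d$. The quadratic map $z\mapsto z^*sz$ from the latter to the former vanishes at some $z\ne0$. Shrink $\eta$ into $zR$.
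\end{prf}

Let $e_i\in\F_p[t_i]$ be the idempotent corresponding to the eigenvalues $\zeta,\zeta^p,\zeta^{p^2}$. Put $e_{-i}=e_i^*$ and $d_i=e_i+e_{-i}$. The eight idempotents $e_{\pm i}$ are pairwise orthogonal, and $t_jd_i=d_i$ for $j\ne i$. Those with indices of the same sign are conjugate. Put
$$G_i=\{g\in G\mid gd_i=d_i\},\qquad S(a)=1+a-a^*\quad(a\in R),$$
and let $R_i$ be the span of $G_i$. Applying $*$ shows that $d_ig=d_i$ for $g\in G_i$.

\begin{lemma}\label{roots} The idempotents $e_{\pm i}$ are nonzero, and the following hold.

$(1)$ If $i\ne j$, then $R_j$ contains $d_iR(1-d_j)$ and $(1-d_j)Rd_i$.

$(2)$ If $i,j\in\{\pm1,\dots,\pm4\}$ and $i\ne\pm j$, then $S(e_iRe_j)\subseteq G$.
\end{lemma}

\begin{prf} Every weight of $T$ acting on $R$ by left or right multiplication is nontrivial on at most one $t_i$. So every weight for the conjugation action is nontrivial on at most two of them. If $Q$ is a finite $T$-invariant $p$-subgroup, then $Q-1$ spans a nilpotent $T$-invariant subring $\mathfrak n$. The $T$-composition factors of the group $1+\mathfrak n\ge Q$ are those of the module $\mathfrak n$.

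Put $T_0=\langle t_1,t_2,t_3\rangle$. Each $T_0$-composition factor of $Q$ is centralized by some $t_j\in T_0$. By coprime action it is covered by $C_Q(T_0)$ or by some $[C_Q(t_j),t_i]$ with $i\ne j$. The first subgroup normalizes $G_1,G_2,G_3$. The second lies in $G_j$, since $t_i\in G_j$ and $C_G(t_j)$ normalizes $G_j$. So $Q$ normalizes $\langle G_1,G_2,G_3\rangle$. By hypothesis (1), this noncentral subgroup is normal, whence
$$G=\langle G_1,G_2,G_3\rangle.$$

Now let $Q$ be the preimage in $\Sigma$ of the group of block elementary matrices in position $(1,2)$. Under $y\mapsto tyt^{-1}$, the weights of $T$ on $Q/O$ have the form $(\zeta^{p^a},\zeta^{-p^b},1,1)$. Let $\mathcal C$ be the corresponding set of irreducible modules. The $\mathcal C$-isotypic part of $R$ is $e_1Re_2+e_{-2}Re_{-1}$, and its square is zero. By Lemma~\ref{part}, applied in $1+\mathfrak n$, the group
$$X_{12}=Q\cap(1+e_1Re_2+e_{-2}Re_{-1})$$
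covers $Q/O$. Since $g^*=g^{-1}$, its elements have the form $S(a)$ with $a\in e_1Re_2$. In particular $e_1\ne0$.

Define $X_{21}$ similarly and put $Y=\langle X_{12},X_{21}\rangle$. Then $Y$ is $T$-invariant, and $YO/O$ is the image of $SL_6(p)$. The index $|Y\langle t_1,t_2\rangle:Y|$ is a power of both $r$ and $p$, so $t_1,t_2\in Y$. By the Frattini argument some $w\in Y$ interchanges $t_1$ and $t_2$. It conjugates $R_2$ to $R_1$, and $w-1\in(d_1+d_2)R(d_1+d_2)$.

Consider $M=d_4R_1+d_4R_2+d_4R_3$. Note that $d_i\in R_j$ for $i\ne j$, and $R_jd_j=d_jR_j=\F_pd_j$. The elements of $d_4R_2(1-d_1)$ lie in $R_2\cap d_4R(1-d_1-d_2)$. They commute with $w$, and so lie in $d_4R_1$. The same holds with $R_3$ in place of $R_2$. Thus $M(1-d_1)=d_4R_1$ and $M=d_4R_1+Md_1$, which gives $MR_1\subseteq M$. By symmetry $M$ is invariant under $R_2$ and $R_3$ as well. Hence $M=d_4R$ and $d_4R(1-d_1)\subseteq R_1$. Permuting indices and applying $*$ proves (1).

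For $i\ne\pm j$, let $A_{ij}$ be the additive group of all $a\in e_iRe_j$ with $S(a)\in G$. Then $A_{ij}^*=A_{-j,-i}$ and $A_{12}\ne0$. If $a\in A_{ij}$ and $h\in G_{|i|}$, then $S(a)^h=S(ah)$, where $ah\in e_iR(1-d_{|i|})$. Multiplying such elements, we obtain for each $b\in aR_{|i|}$ an element $g=S(b)+c$ of $G$ with $c\in e_iRe_{-i}$. By (1), we may take any $b\in aRe_l$ with $l\ne\pm i$. For $t=t_{|l|}$ we then have $g^{-1}g^t=S(b(t-1))$. As $e_l(t-1)$ is invertible in $e_l\F_p[t]$, this proves the first of the inclusions
$$A_{ij}Re_l\subseteq A_{il}\quad(l\ne\pm i),\qquad e_kRA_{ij}\subseteq A_{kj}\quad(k\ne\pm j).$$
The second follows by applying $*$.

Consequently $e_kRA_{ij}Re_l\subseteq A_{kl}$ whenever $k\ne\pm l$. This is immediate unless $k=\pm j$ and $l=\pm i$. In that case choose $m\ne\pm i,\pm j$ of the same sign as $j$, and use $A_{ij}\subseteq A_{ij}Re_mR\subseteq A_{im}R$. The ideal generated by all the $A_{ij}$ is nonzero and $*$-invariant, so it contains every $e_k$. This proves (2).
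\end{prf}

\begin{lemma}\label{pair} Let $f\in e_jRe_j$ be an idempotent, where $j=\pm2$, and let $b\in(1-f)Rf$. There is $s\in R$ such that $S(bz)\in G$ for all $z\in fRf$ with $z^*sz=0$.
\end{lemma}

\begin{prf} Let $\mathcal D$ be the set of $b'\in(1-f)Rf$ such that $S(b'z)\in G$ for all $z\in fRf$. Let $e=e_{\pm1}$, with the sign of $j$, so that $Rf=ReRf$. Take $a\in eRf$; then $a\in\mathcal D$.

For $h\in G_2$ we have $hS(az)h^{-1}=S(haz)$, so $ha\in\mathcal D$. By Lemma~\ref{roots}(1), the span of $\mathcal D$ contains $(1-d_2)Rf$. If $y$ lies in $(e_j-f)Re$ or $e_{-j}Re$, then $S(y)\in G$ and $S(y)S(az)S(y)^{-1}=S((a+ya)z)$. So the span contains $(d_2-f)Rf$ too.

Thus $b=b_1+\dots+b_m$ with $b_k\in\mathcal D$. Since $fb_k=0$ and $ff^*=0$,
$$S(b_1z)\cdots S(b_mz)=S(bz)-z^*sz,\qquad\text{where }s=\sum_{k<l}b_k^*b_l.$$
\end{prf}

\textbf{Proof of Proposition~\ref{ring}.} Let $\varphi\in G$ have $p$-part $1+\nu$ and $p'$-part $\psi$. Let $k$ be least with $\nu^k=0$, and put $\sigma=\nu^{k-1}$ (so $\sigma=1$ if $\nu=0$). Put $\Lambda=\F_p[\varphi]$, and let $A$ be the centralizer of $\varphi$ in $R$. If $y\in R$ commutes with $\psi$, then
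$$\tau(y)=\sum_{i=0}^{k-1}\nu^iy\nu^{k-1-i}$$
lies in $A$ and satisfies $\tau(y)\sigma=\sigma y\sigma$.

\emph{Step 1. If $u\in A$ is an idempotent with $u\sigma\ne0$, then $uAu$ has finite subrings $B\ni u$ with epimorphisms onto matrix rings $M_N(\F_q)$, with $N$ arbitrarily large, that kill every $b\in B$ satisfying $b\sigma=0$.}

The right ideal $\sigma uR$ contains a nonzero idempotent. So Lemma~\ref{basic}(3) gives $H$ with $\varphi,u\in R_H$ and a simple $R_H$-module $V$ with $\dim\sigma uV$ arbitrarily large. Put $B=uR_Hu\cap A$. Let $\alpha$ be an endomorphism of $\sigma uV$ commuting with $\psi$. By the density theorem there is $y\in uR_Hu$ such that $\sigma y$ induces $\alpha$ on $\sigma uV$. Averaging over $\langle\psi\rangle$, we may assume that $y$ commutes with $\psi$. Then $\tau(y)\in B$ induces $\alpha$. So $B$ maps onto the centralizer of $\psi$ in $\End(\sigma uV)$. This is a product of matrix rings, one of which has size at least $\dim(\sigma uV)/|\psi|$.

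\emph{Step 2. Construction of $\varphi$-invariant root subgroups.}

We have $\Delta\sigma\ne0$ and $\Delta\subseteq Re_2R+Re_{-2}R$. So, after conjugating $\varphi$, we may assume that $e_j\sigma\ne0$ for some $j=\pm2$. By Lemma~\ref{basic}, the right ideal $e_j\sigma R$ contains an idempotent $\eta\in e_jRe_j$ that generates a minimal ideal of $R$. Write $\eta=\eta\sigma x$. For nonzero idempotents $\eta_1,\eta_2\in\eta R\eta$ consider the one-sided ideals
$$X_i=\Lambda x\eta_iR,\qquad Z_i=R\eta_i\Lambda.$$
Note that $\eta_i\sigma x\eta_i=\eta_i$ and $R\eta_1R=R\eta_2R$. We claim that $\eta_1,\eta_2$ can be chosen so that
\begin{gather}
X_i^*X_l=Z_iZ_l^*=0\ \text{ for all }i,l,\qquad Z_iX_l=0\ \text{ for }i\ne l,\label{orth}\\
S(X_iZ_l)\subseteq G\ \text{ for }i\ne l.\label{member}
\end{gather}
Every condition imposed below survives further shrinking. Since $\Lambda$ is finite, \eqref{orth} is achieved by finitely many applications of Lemma~\ref{shrink} to the $\eta_i$ and $\eta_i^*$.

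Fix $i\ne l$ and $g\in\langle\varphi\rangle$. As $\eta_iR\eta_l\ne0$, we can shrink $\eta_i$ so that $\eta_i=yy'$ with $y\in\eta_iR\eta_l$ and $y'\in\eta_lR\eta_i$. By \eqref{orth}, Lemma~\ref{pair} applies to $f=\eta_l$ and $b=gxy$, and gives an element $s$. Shrink $\eta_i$ again so that $\eta_i^*(y')^*sy'\eta_i=0$. For $a\in\eta_iR\eta_l$, the element $z=y'a$ satisfies $z^*sz=0$. Hence $S(gxa)=S(bz)\in G$. Do this for all $g$ and both orders of the indices. By \eqref{orth}, the map $S$ turns sums in $X_iZ_l$ into products. Conjugating by powers of $\varphi$ and multiplying now gives \eqref{member}.

\emph{Step 3. There is an idempotent $u\in A\cap X_1Z_1$ with $u\sigma\ne0$.}

The subring $\sigma X_1Z_1$ is $\psi$-invariant and contains the nonzero idempotent $\sigma x\eta_1$. By the Bergman--Isaacs theorem \cite{BI}, an $\F_p$-algebra is nilpotent if the fixed ring of a finite $p'$-group of automorphisms is nilpotent. Applying this to a finite $\psi$-invariant subring, we find $y\in X_1Z_1$ such that $\sigma y$ commutes with $\psi$ and is not nilpotent. By averaging we may assume that $y$ commutes with $\psi$. Then $\tau(y)\in A\cap X_1Z_1$, and $\tau(y)^m\sigma=(\sigma y)^m\sigma\ne0$ for all $m$. Let $u$ be an idempotent power of $\tau(y)$.

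\emph{Step 4. Conclusion.}

Use Step 1 to lift $2\times2$ matrix units to $uAu$. We obtain orthogonal idempotents $v,v'$ with $v\sigma\ne0$, and $b\in vAv'$, $b'\in v'Av$ with $bb'=v$, $b'b=v'$.

By \eqref{orth}, the subring $(X_1+X_2)(Z_1+Z_2)$ and its image under $*$ annihilate each other. So $1+a\mapsto(1+a)(1+a^*)^{-1}$ is multiplicative on units $1+a$ with $a$ in this subring. It sends $1+a$ to $S(a)$ when $a^2=0$. Let
$$a\in vR\eta_2\subseteq X_1Z_2,\qquad a'\in\sigma x\eta_2Rv'\subseteq X_2Z_1.$$
Then $a^2=(a')^2=a'a=0$, so $S(aa')=[S(a),S(a')]\in G$. The products $aa'$ span $vR\eta_2Rv'=vRv'$. Thus $S(vRv')\subseteq G$, and likewise $S(v'Rv)\subseteq G$.

It follows that $S(yb)$ and $S(b'y)$ lie in $C_G(\varphi)$ for all $y\in vAv$. On the group they generate, $g\mapsto g(v+v')$ is a homomorphism. It takes them to the elementary matrices of $(v+v')A(v+v')\simeq M_2(vAv)$. Put $c=S(b)$. By Step 1, applied to $v$, there are arbitrarily large $N$ for which a subgroup of $C_G(\varphi)$ containing $c$ maps onto some $SL_{2N}(q)$, with $c$ mapping to the block matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

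For $g\in SL_N(q)$, the matrices $\left(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-g^{-1}&1\end{smallmatrix}\right)$ are conjugate to the image of $c$. They generate a group containing $w(g)=\left(\begin{smallmatrix}0&g\\-g^{-1}&0\end{smallmatrix}\right)$, and $w(g)w(1)^{-1}=\operatorname{diag}(g,g^{-1})$. Let $g$ run over $1$ and two permutation matrices generating $Alt_N$. We obtain six conjugates of $c$ in $C_G(\varphi)$ that generate a group with a section $Alt_N$. For $N\ge5$ this remains true modulo $Z(G)$. The proposition is proved.

\sect{Proofs}

In the next three propositions $G$ is a non-finitary simple locally finite group, $\varphi\in G$, and $C=C_G(\varphi)$.

\begin{prop}\label{wreath} Suppose that for every nontrivial finite perfect subgroup $F$ there are a finite subgroup $E\ge F$, a prime $\ell$ and a finite $\ell$-subgroup $P$ such that

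$(1)$ $E$ normalizes $P$ and $[P,F]\ne1$;

$(2)$ $F$ is independent on each $\F_\ell E$-module on which it acts nontrivially.

\noindent Then {\rm (B)} holds.
\end{prop}

\begin{prf} Let $\varphi\in F$, and choose $P$ minimal. By Lemma~\ref{minimal} with $Y=\langle F^E\rangle$, the subgroup $\Phi(P)$ is centralized by $P$ and $F$, and $F$ acts nontrivially on $V=P/\Phi(P)$. So $F$ is independent on $V$, and $F\cap P=1$. We have $|C_P(\varphi)|\ge|C_V(\varphi)|$, and this tends to infinity with $|F|$ by Lemma~\ref{indep}(2). Thus $C$ is infinite.

Let $D$ be a finite subgroup of $C$ containing $\varphi$. We use bars for images in $C/\langle\varphi\rangle$. Choose a finite subgroup $D'\le C$ containing $D$ with index at least $4$, and take $F\ge D'$ with $|F|\ge|D'|^2$. Then $V$ contains a copy of $\F_\ell D'$. Its $\varphi$-fixed points form a regular $\F_\ell\overline{D'}$-module $V_1$. Let $P_1$ be the preimage of $V_1$ in $P$. The map $x\mapsto[x,\varphi]$ is a homomorphism $P_1\to\Phi(P)$, constant on $D'$-orbits. Hence $[P_1,D']\le C$.

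The augmentation ideal $[V_1,D']$ contains a free $\F_\ell\overline D$-module $V_0$ with a basis $v_1,v_2,v_3$. Let $P_0$ be the preimage of $V_0$ in $C_P(\varphi)$, and put $D^+=P_0D\le C$. Then $\overline{D^+}$ maps onto $V_0\rtimes\overline D$, identically on $\overline D$. If $D$ is soluble, so is $D^+$.

Choose $c\in C$ with $\bar c$ of prime order $q$. Put $D_0=\langle\varphi,c\rangle$, $D_{j+1}=D_j^+$ and $X=\bigcup D_j$. The group $X$ is locally soluble. We finish with a version of the Magnus--Shmel$'$kin embedding.

Let $\Gamma$ be the free product of three groups $\langle\gamma_i\rangle$ of order $q$. Define $\rho_j\colon\Gamma\to\overline{D_j}$ by $\rho_0(\gamma_i)=\bar c$ and $\rho_{j+1}(\gamma_i)=\rho_j(\gamma_i)^{x_i}$, where $x_i\in P_0$ is a preimage of $v_i$ at this stage. The group $\Gamma$ acts on a tree whose quotient is a star with three edges. The central vertex $o$ and the edges have trivial stabilizers, and the leaves have stabilizers $\langle\gamma_i\rangle$. The subgroup $N_j=\ker\rho_j$ acts freely. The edges of its quotient graph $\Theta_j$ form three regular $\rho_j(\Gamma)$-orbits. So the $1$-chains of $\Theta_j$ over $\F_\ell$ embed in $V_0$, with the edges leaving $o$ going to $v_1,v_2,v_3$.

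The $V_0$-component of the image of $\rho_{j+1}(\gamma)$ is the chain of the path from $o$ to $o^\gamma$. Indeed, both are cocycles taking the value $v_i-v_i^{\gamma_i}$ at $\gamma_i$. Hence $N_{j+1}\le N_j$, and closed paths in $\Theta_{j+1}$ project to zero in $H_1(\Theta_j,\F_\ell)$. A shortest cycle of $\Theta_j$ is nonzero in homology, so the girths strictly increase. Thus $\bigcap N_j=1$. As $\Gamma$ contains a nonabelian free group, every nontrivial law fails in some $\rho_j(\Gamma)$.
\end{prf}

\begin{prop}\label{alt} If $G$ satisfies Lemma~{\rm\ref{types}}$(a)$, then {\rm (A)} or {\rm (B)} holds.
\end{prop}

\begin{prf} A \emph{pair} $(H,\Omega)$ consists of a finite subgroup $H$ and an action of $H$ on $\Omega$ inducing $Alt(\Omega)$. A statement holds for large pairs if it holds whenever a suitable fixed finite subgroup lies in $H$ and is faithful on $\Omega$. We use the notation of \S\,2 for pairs.

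\emph{Case 1. Every finite subgroup has a regular orbit in some pair.}

Passing to overgroups, we see that every finite subgroup has arbitrarily many regular orbits in suitable pairs. We verify the hypotheses of Proposition~\ref{wreath}. Given $F$, choose a pair $(H_0,\Omega_0)$ in which $F$ has at least $M(|F|)$ regular orbits. Choose $E\ge H_0$ so that each normal subgroup of $E$ contains $H_0$ or meets it trivially. If $F$ acts nontrivially on an $E$-module, then $H_0$ acts faithfully. So (2) holds for every $\ell$ by Lemma~\ref{regular}.

Next choose a pair $(H,\Omega)$ in which $E$ has at least $M(|E|)$ regular orbits. Its subgroup $L$ does not centralize $F^*(H)$. If $L$ acts nontrivially on some $O_\ell(H)$, then $E$ acts faithfully on it, and we take $P=O_\ell(H)$. If $L$ permutes the components of $H$ nontrivially, then $E$ has a regular orbit on them by Lemma~\ref{regular}. Take a noncentral element of prime power order in a component from this orbit, and let $P$ be generated by its $E$-conjugates. Otherwise $L$ is a component by Lemma~\ref{comp}. Take disjoint $3$-cycles permuted regularly by $E$, and let $P$ be the Sylow $3$-subgroup of the preimage in $L$ of the group they generate. In each case (1) holds, so (B) holds.

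\emph{Case 2. Some finite subgroup $F$ has no regular orbit in any pair.}

We may assume that $\varphi\in F$. Let $\mu$ be the least number that equals $\min_{x\in\Omega}|F_x|$ for arbitrarily large pairs. Then $\mu>1$, and this minimum is at least $\mu$ for all large pairs. Call a pair \emph{good} if the minimum is $\mu$ and $F$ is wide. Good pairs exist by Lemma~\ref{large}(3).

Fix a good pair $(H,\Omega)$, and let $(H',\Omega')$ be large. In particular $H$ is faithful on $\Omega'$. If $\omega\in\Omega'$ is not fixed by $L=L(\Omega)$, then all $H$-conjugates of $H_\omega$ meet $F$ in at least $\mu$ elements. By Lemma~\ref{perm}, $H_\omega$ induces on $\Omega$ the full stabilizer of a point $\beta(\omega)$. This defines an $H$-equivariant map $\beta$ from the support of $L$ in $\Omega'$ onto $\Omega$.

If $|F_x|=\mu$ and $\beta(\omega)=x$, then $F_\omega\le F_x$, so $F_\omega=F_x$. Thus the kernel of $H_x$ on $\beta^{-1}(x)$ contains $F_x$. Being normal in $H_x$ and nontrivial on $\Omega$, it contains $L(\Omega\setminus\{x\})$. By conjugation this last inclusion holds for all $x\in\Omega$. It follows that
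\begin{equation}\label{support}
\text{the support of }L(Y)\text{ in }\Omega'\text{ lies in }\beta^{-1}(Y).
\end{equation}
The fibres of $\beta$ have equal size. By Lemma~\ref{large}(3), this size exceeds any given number for large $(H',\Omega')$. Hence all large pairs are good. Moreover, they have arbitrarily many points whose $F$-stabilizer is one fixed subgroup $D$ of order $\mu$.

Let $k$ be the least positive integer with $\varphi^k\in D$. In a good pair, call a set $Y$ of at least five points \emph{admissible} if all its points have $F$-stabilizer $D$ and the sets $Y^{\varphi^i}$, $0\le i<k$, are disjoint. By \eqref{support}, the subgroups $L(Y)^{\varphi^i}$, $0\le i<k$, commute with one another. Also $D$ centralizes $L(Y)$, since it fixes $\beta^{-1}(Y)$ pointwise. Therefore
$$\delta(l)=l\,l^\varphi\cdots l^{\varphi^{k-1}}$$
defines a homomorphism $L(Y)\to C$. Its image preserves $Y$ and induces $Alt(Y)$.

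Fix a good pair with an admissible set $Y$, take $1\ne l\in L(Y)$, and put $c=\delta(l)$. In a large pair $(H',\Omega')$ the set $Y'=\beta^{-1}(Y)$ is admissible. So a subgroup of $C$ preserves $Y'$ and induces $Alt(Y')$. By \eqref{support}, the support of $l$ lies in $Y'$, and $c$ acts on $Y'$ as $l$ does. This support is arbitrarily large by Lemma~\ref{large}(3). Now Lemma~\ref{few}(2) gives (A).
\end{prf}

\begin{prop}\label{ptype} If $G$ satisfies Lemma~{\rm\ref{types}}$(b)$, then {\rm (A)} or {\rm (B)} holds.
\end{prop}

\begin{prf} Here $H$ ranges over the subgroups in Lemma~\ref{types}$(b)$. For each component $K$ of $H/O_p(H)$, the group $H$ maps onto $K/Z(K)$. So it acts projectively on the natural module $V_K$ of this classical group. Orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic. A subgroup of $H$ is \emph{active} on $K$ if its image in $K/Z(K)$ is nontrivial.

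A nontrivial perfect subgroup of $H$ is active on some component. By Lemma~\ref{large}, the same holds for any fixed nontrivial finite subgroup when $H$ is large. For every such component, the subgroup then embeds in $K/Z(K)$, and $\dim V_K$ exceeds any given bound. We also note:

\smallskip
$(*)$ \emph{If $E\le H$ and $\dim V_K>2|E|+2$, then the image of $E$ lies in a proper parabolic subgroup of $K/Z(K)$.}
\smallskip

\noindent Indeed, the $E$-translates of a vector span a proper subspace. If there is a form, Chevalley--Warning gives a nonzero vector for which this subspace is totally singular.

\emph{Case 1. Every $\F_pG$-module on which $G$ acts nontrivially has zero annihilator.}

Let $F\ne1$ be finite and perfect. The ideal of $\F_pG$ generated by any nonzero element of $\F_pF$ contains $F-1$. Since $\F_pF$ is finite, the same is true in $\F_pE$ for some finite $E\ge F$. This is hypothesis (2) of Proposition~\ref{wreath}. Take $H$ large, with $F$ active on $K$. By $(*)$, $E$ normalizes the unipotent radical of a proper parabolic subgroup of $K/Z(K)$. This radical contains its centralizer, so it is not centralized by $F$. It lifts to an $E$-invariant $p$-subgroup of $K$, whose preimage $P$ in $H$ satisfies hypothesis (1). Thus (B) holds.

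\emph{Case 2. Some finite subgroup $F$ is not independent on some $\F_pG$-module $W$ on which $G$ acts nontrivially.}

We may take $F$ perfect. Let $\widetilde G$ be the universal central extension of $G$. It is locally finite by Schur's theorem, and its projective representations lift to linear ones. We verify the hypotheses of Proposition~\ref{ring} for $\widetilde G$.

Replace each $H$ by the last term of the derived series of its preimage in $\widetilde G$. These are finite groups for which $H/O_p(H)$ is again a central product of quasisimple groups, with the same simple factors. Every finite subset of $\widetilde G$ lies in a finite perfect subgroup, hence in one of them. Subgroups of $G$ will act projectively, through the image of $H$ in $G$. From now on modules are taken over algebraically closed fields of characteristic $p$, extending scalars where necessary.

If $\dim V_K$ is large, then $K$ is a quotient of the finite group $K_u$ of rational points of a simply connected classical algebraic group $\mathbf K$. Let $W$ be any $\widetilde G$-module. By Steinberg's theorem, each $H$-composition factor of $W$ has the form $W_1\otimes W_2$. Here $W_1$ is an irreducible rational $\mathbf K$-module, and $W_2$ is a module for the other components.

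Write weights of $\mathbf K$ in the standard coordinates, $\lambda=\sum_{i=1}^n\lambda_i\varepsilon_i$. The nonzero weights of $V_K$ are the $\varepsilon_i$ in type $A$, where $\sum\varepsilon_i=0$, and the $\pm\varepsilon_i$ in the other types. The $\lambda_i$ lie in $\frac12\mathbb Z$, and we read them modulo the odd prime $r$ of \S\,3. Let $s(K,W)$ be the largest $s$ such that some weight of some $W_1$ has $s$ disjoint pairs of unequal coordinates.

Suppose that $n\ge3s+3$, where $s=s(K,W)$. Then in each weight all but at most $s$ coordinates are equal. This is because a maximum matching of unequal coordinates has size $\min(\lfloor n/2\rfloor,n-n_0)$, where $n_0$ is the largest multiplicity of a value. Outside type $A$ the common value is $0$, since otherwise sign changes in the Weyl group would produce $s+1$ unequal pairs.

If $n$ is large in terms of $m$, then a Levi subgroup of $K_u$ contains a naturally embedded $SL_{3m}(p)$. The image of $\langle\theta_1,\dots,\theta_m\rangle$ in $K$ lifts to an elementary abelian subgroup of $H$. By the Frattini argument this is a frame; we call it a \emph{standard frame} of $K$. For a suitable maximal torus, each $\varepsilon_j$ is nontrivial on at most one $\theta_i$. The \emph{support} of a character of a frame is the set of basis elements on which it is nontrivial. The previous paragraph gives:

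\smallskip
$(**)$ \emph{Each weight of a standard frame of $K$ on $W$ has support of size at most $s(K,W)$.}
\smallskip

\emph{Step 1. For the given module $W$, if $H$ is large and $F$ is active on $K$, then $s(K,W)<|F|$.}

Fix a finite $E\ge F$ in $G$ whose normal subgroups contain $F$ or meet it trivially. Choose a maximal $E$-invariant flag $0=U_0<\dots<U_d$ of totally singular subspaces of $V_K$. In type $A$ all subspaces count as totally singular. The factors have dimension at most $|E|$. Outside type $A$ we have $\dim U_d^\perp/U_d\le2|E|+2$, as in $(*)$.

Choose a noncentral $p'$-element $x$ of a perfect lift of $F$ to $K_u$. If $F$ is scalar on a factor of the flag, then $x$ is trivial on that factor and on its dual. But $x$ is semisimple, and $\rk(x-1)$ is arbitrarily large by Lemma~\ref{large}(3). So $F$ is nonscalar on at least $|F|$ factors. By the choice of $E$, every nontrivial element of $F$ is nonscalar on each of them.

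The stabilizer $\mathbf P$ of the flag is parabolic in $\mathbf K$, and the groups $SL(U_i/U_{i-1})$ are factors of its Levi subgroup. Suppose that a weight of $W_1$ has $|F|$ disjoint unequal pairs. Then one of its Weyl conjugates is nontrivial on maximal tori of the groups $SL(U_i/U_{i-1})$ for $|F|$ of the factors just found. So some $\mathbf P$-composition factor of $W_1$ has nontrivial irreducible modules for these groups as tensor factors. Each is a faithful projective representation of the corresponding $PGL(U_i/U_{i-1})$. By Lemma~\ref{indep}(1), $F$ is independent on $W_1$, and hence on $W$. This is a contradiction.

\emph{Step 2. There are a nontrivial $\widetilde G$-module $W$ and a component $K$ of large rank with $s(K,W)\le1$.}

Consider a projective representation of a group containing a frame $T$ and elements that permute its basis in all ways. Commutators of lifts give an alternating form on $T$, invariant under transpositions of the basis. As $r$ is odd, the form is trivial, so the lifts are simultaneously diagonalizable. Ratios of their weights are characters of $T$. Call the largest size of the support of such a ratio the \emph{width} of $T$. It is positive on every nontrivial $\widetilde G$-module.

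Let $w$ be least such that some frame $T$ of length at least $4w$ has width $w$ on some nontrivial $\widetilde G$-module $W$. It exists by Step 1 and $(**)$. Fix this $T$ and $W$. If $H$ is large and $T$ is active on $K$, then the width $w'$ of $T$ on $V_K$ is at least $w$. Otherwise an ultraproduct of natural modules would give a nontrivial $\widetilde G$-module on which $T$ has smaller width.

Fix such $H$ and $K$, and suppose that $s(K,W)\ge2$. The image of $T$ lifts into a maximal torus of $\mathbf K$. Differences of weights of a module $W_1$ restrict to ratios of weights of $T$ on $W$, so their supports have size at most $w$. Let $\varepsilon,\varepsilon'$ be nonzero weights of $V_K$ with $\varepsilon\ne\pm\varepsilon'$. Reflecting a suitable weight of $W_1$ shows that $a(\varepsilon-\varepsilon')$ is such a difference for some $a$ prime to $r$. So $\varepsilon-\varepsilon'$ has support of size at most $w$. Outside type $A$ we also have $2\varepsilon=(\varepsilon-\varepsilon')+(\varepsilon+\varepsilon')$. Hence $w'\le2w$.

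The length of $T$ is therefore at least $2w'$. By permuting its basis, we find two differences $\alpha,\beta$ of weights of $V_K$ whose restrictions to $T$ have disjoint supports of size $w'$. Neither is a multiple of a single $\varepsilon_i$. This is clear in type $A$. In the other types $T$ lifts uniquely to an $r$-subgroup of $K_u$. So a weight with support of size $w'$ would have a conjugate with disjoint support, and their ratio would contradict the definition of $w'$. Nor can $\alpha$ and $\beta$ involve a common $\varepsilon_i$. Otherwise one of $\alpha\pm\beta$ would be a difference of weights of $V_K$ with support of size $2w'$.

Thus $\alpha$ and $\beta$ are roots involving four distinct coordinates. Some weight of some $W_1$ has two disjoint unequal pairs. Applying the reflections in $\alpha$ and $\beta$ to a suitable Weyl conjugate of it, we obtain a difference of weights $a\alpha+b\beta$ with $a,b$ prime to $r$. Its support has size $2w'>w$, a contradiction.

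\emph{Step 3. Conclusion.}

Take $W$ and $K$ from Step 2, and let $T$ now be a standard frame of $K$ of length $4$. Hypothesis (2) of Proposition~\ref{ring} holds by construction, and hypothesis (3) by $(**)$.

For hypothesis (1), let $H'$ be large and let $K'$ be a component of $H'/O_p(H')$. If $T$ is not active on $K'$, then it centralizes $K'$, which is generated by $p$-subgroups. If $T$ is active, then by $(*)$ and the Schur--Zassenhaus theorem its image lies in a Levi subgroup of a proper parabolic subgroup. So $T$ normalizes two opposite unipotent radicals, and these generate $K'$. Taking preimages, we see that $H'$ is generated by $T$-invariant $p$-subgroups. Hence so is $\widetilde G$, and Proposition~\ref{ring} gives (A).
\end{prf}

\textbf{Proof of Theorem~\ref{dich}.} Combine Lemma~\ref{types} with Propositions~\ref{alt} and~\ref{ptype}.

\medskip

\textbf{Proof of Theorem~\ref{main}.} Put $C=C_G(\varphi)$. If $C$ is finitary and $c\in C$, then Lemma~\ref{few}(1) bounds the derived lengths of soluble subgroups, and the degrees of alternating sections, in all groups generated by six conjugates of $c$. So neither (A) nor (B) holds, and $G$ is finitary by Theorem~\ref{dich}. This proves (2).

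For (1), suppose that $G$ is not linear. If $G$ is finitary, then by \cite{Hall} it is an infinite alternating group, or a finitary symplectic, unitary, orthogonal or special transvection group on an infinite-dimensional space. The element $\varphi$ is trivial on a cofinite subset or on a subspace of finite codimension. So it centralizes alternating groups of unbounded degree or classical groups of unbounded rank.

Together with Theorem~\ref{dich}, this shows that either every finite group is a section of $C$, or $C$ has a locally soluble subgroup satisfying no nontrivial law. In both cases $C$ satisfies no nontrivial law. If $C$ had the minimal condition for centralizers, then Lemma~\ref{Mc} would exclude the second possibility. It would also place every finite $2$-subgroup of $C$ in a conjugate of one soluble subgroup, which excludes the first. This proves (1).

\end{document}
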